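\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\CB{{\mathcal B}}
\def\CE{{\mathcal E}}
\def\CH{{\mathcal H}}
\def\CO{{\mathcal O}}
\def\CV{{\mathcal V}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bu{{\mathbf u}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Heat kernel transform by a change of variables]
{The heat kernel transform on the Heisenberg group by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"otz, Thangavelu and Xu described the image of the heat kernel transform
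on the Heisenberg group by two Bergman spaces with signed weights. We give a
short proof of their theorem: at each central frequency, a linear
substitution turns the transform into the Euclidean one. We also show that
the weights change sign infinitely often and that no positive measure can
replace either of them.
\end{abstract}

\maketitle

\section{Introduction}

A solution of the heat equation on $\R^d$ with initial value in $L^2$ extends,
at each time $t>0$, to an entire function. The functions so obtained fill out
a Bergman space with a Gaussian weight (cf.\ \cite{B}). Compact Lie groups
(cf.\ \cite{H}) and compact symmetric spaces (cf.\ \cite{St}) behave in the
same way, again with a positive weight. Kr\"otz, Thangavelu and Xu
\cite{KTX} discovered that the Heisenberg group does not. The purpose of this
note is to derive their result by elementary Fourier analysis.

Let $\HH$ be the Heisenberg group of dimension $2n+1$, with complexification
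$\HH_\C$ and heat kernel $k_t$. The {\it heat kernel transform}
$$
\CH_t: L^2(\HH)\to\CO(\HH_\C)
$$
sends $f$ to the holomorphic extension of $f*k_t$, and its image is given the
norm of $L^2(\HH)$. The main theorem of \cite{KTX} is the decomposition
\begin{equation}\label{main}
\im\CH_t=\CB_t^+(\HH_\C)\oplus\CB_t^-(\HH_\C),
\end{equation}
where $\CB_t^\pm(\HH_\C)$ is the completion of an explicit space
$\CV_t^\pm(\HH_\C)$ of entire functions with respect to
\begin{equation}\label{bracket}
\la F,G\ra_\pm=\lim_{R\to\infty}\int_{K_R}F\,\overline G\,W_t^\pm .
\end{equation}
Here the sets $K_R$ exhaust $\HH_\C$, and the weights $W_t^\pm$ take both
signs. The full statement is Theorem \ref{thm:main} below.

Most of the work in \cite{KTX} goes into showing that the twisted transform
$H_t^\lambda$, which represents $\CH_t$ at the central frequency $\lambda$,
is unitary onto a Bergman space. The isometry is obtained there by verifying a
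reproducing kernel identity. The surjectivity uses special Hermite functions,
the density of polynomials in a twisted Fock space, and commutator identities
for the Weyl transform. Later papers such as \cite{Se,GT} quote this result
from \cite{KTX}. Thangavelu \cite{T1,T2} has developed a Gutzmer formula for
the Heisenberg motion group, which leads to a different description of
$\im\CH_t$, by orbital integrals.

We use none of these tools. Completing a square gives
\begin{equation}\label{key}
H_t^\lambda\phi(\z)=(\cosh t\lambda)^{-n}\,e^{-\tau^2\z^2/4s}\,
(h_s\phi)(\z+i\tau J\z),\qquad \tau=\tanh t\lambda,\quad s=\tau/\lambda,
\end{equation}
where $h_s$ is the Euclidean heat kernel transform on $\R^{2n}$ and $J$ is the
matrix of the symplectic form. The weight, the isometry and the surjectivity
are all read off from \eqref{key} by one change of variables. We include the
short proof of the Euclidean theorem, so that the formula for $k_t$ is our
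only input beyond textbook analysis.

Normalizing a Gaussian kernel by a linear substitution is a standard device
in the theory of FBI transforms. Indeed, the unitarity of $H_t^\lambda$ can
also be recognized as a case of \cite[Theorem 1.3.3]{HS}, which we do not use.
We have not seen the device applied to \eqref{main}. The contour integral for
$W_t^\pm$, and the use of the theorems of Plancherel and Fubini in the last
step, are taken from \cite{KTX}; the proofs are given here in full.

\medskip
The note is arranged as follows. Section 2 fixes the notation. In Section 3
we prove \eqref{key} and determine the image of $H_t^\lambda$, and in Section
4 we integrate over $\lambda$. Section 5 begins with a convexity argument
which excludes positive weights, and ends with the proof of \eqref{main}. The
appendix proves the oscillation of $W_t^\pm$, which \cite{KTX} illustrates by
a graph. Neither Subsection \ref{sec:pos} nor the appendix is needed for
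Theorem \ref{thm:main}.

\section{The heat kernel and its transform}

\subsection{Notation}

For $\z,\z'\in\C^d$ put $\z\cdot\z'=\sum z_jz_j'$ and $\z^2=\z\cdot\z$. We
always write $\z=\x+i\y$ and $\zeta=\xi+i\eta$. Unless a measure is specified,
integrals are taken with respect to Lebesgue measure.

Let $J$ be a real $2n\times2n$ matrix with $J^T=-J$ and $J^2=-I$. Then
$\HH=\R^{2n}\times\R$ and $\HH_\C=\C^{2n}\times\C$, with the product
$$
(\z,\zeta)(\z',\zeta')=\bigl(\z+\z',\,\zeta+\zeta'+\tfrac12\z\cdot J\z'\bigr).
$$
The Fourier transform on $\R^d$ is
$\hat\phi(\omega)=\int e^{i\omega\cdot\x}\phi(\x)\,d\x$, extended to $L^2$ as
usual. The Fourier transform in the real central variable is written
$$
F^\lambda(\z)=\int_\R e^{i\lambda\xi}F(\z,\xi)\,d\xi ,
$$
and we always take a version which is jointly measurable in $(\z,\lambda)$.
Let $\R^+=(0,\infty)$ and $\R^-=(-\infty,0)$. The subspaces $L^2_\pm(\R)$ and
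$L^2_\pm(\HH)$ consist of the functions for which $\hat\phi(\lambda)$,
respectively $f^\lambda$, vanishes for almost all $\lambda\notin\R^\pm$.

\subsection{The transform at a central frequency}

Fix $t>0$. The heat kernel of the full Laplacian on $\HH$ is
\begin{gather*}
k_t(\x,\xi)=\frac1{2\pi}\int_\R e^{-i\lambda\xi-t\lambda^2}
p_t^\lambda(\x)\,d\lambda,\\
p_t^\lambda(\z)=\Bigl(\frac{\lambda}{4\pi\sinh t\lambda}\Bigr)^n
e^{-\frac14\lambda(\coth t\lambda)\z^2}
\end{gather*}
(cf.\ \cite{G,Hu} for the sublaplacian; the central direction contributes the
factor $e^{-t\lambda^2}$). For $\lambda\ne0$ the {\it twisted heat kernel
transform} of $\phi\in L^2(\R^{2n})$ is
$$
H_t^\lambda\phi(\z)=\int_{\R^{2n}}\phi(\bu)\,p_t^\lambda(\z-\bu)\,
e^{\frac{i\lambda}2\bu\cdot J\z}\,d\bu\qquad(\z\in\C^{2n}).
$$
The number $a=\lambda\coth t\lambda$ satisfies
$\max(|\lambda|,1/t)\le a\le|\lambda|+1/t$. The real part of the exponent in
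the kernel of $H_t^\lambda$ is therefore at most
$$
\tfrac a4\bigl(-|\bu|^2+4|\bu||\z|+|\z|^2\bigr)
\le\tfrac a4\bigl(9|\z|^2-\tfrac12|\bu|^2\bigr).
$$
Hence, uniformly for $(\z,\zeta)$ in a compact set,
\begin{equation}\label{bound}
\bigl|e^{-i\lambda\zeta-t\lambda^2}p_t^\lambda(\z-\bu)
e^{\frac{i\lambda}2\bu\cdot J\z}\bigr|\le C e^{-t\lambda^2/2-|\bu|^2/8t}.
\end{equation}

Let $f\in L^2(\HH)$. We insert the formula for $k_t$ in
$(f*k_t)(g)=\int_\HH f(h)k_t(h^{-1}g)\,dh$ and apply Parseval's formula in the
central variable of $h$. At real points this gives
$$
\CH_tf(\z,\zeta)=\frac1{2\pi}\int_\R e^{-i\lambda\zeta-t\lambda^2}
H_t^\lambda(f^\lambda)(\z)\,d\lambda .
$$
By \eqref{bound} the right side is entire, so it is the required extension.
Again by \eqref{bound}, its integrand is
$O(e^{-t\lambda^2/2}\|f^\lambda\|)$ and thus lies in $L^1\cap L^2(\R)$.
Consequently $\CH_tf(\z,\cdot)$ is in $L^2(\R)$ for every $\z\in\C^{2n}$, with
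Fourier transform
\begin{equation}\label{fibre}
(\CH_tf)^\lambda(\z)=e^{-t\lambda^2}H_t^\lambda(f^\lambda)(\z).
\end{equation}

\begin{rem}
The twisted transforms and weights of \cite{KTX} correspond to
$J(\x_1,\x_2)=(-\x_2,\x_1)$, and the group law printed there to the opposite
sign. Our arguments apply to both. We keep the factors $2\pi$ of Fourier
inversion, which \cite{KTX} suppresses. References to \cite{KTX} are to the
arXiv version.
\end{rem}

\section{The twisted transform as a Euclidean transform}

\subsection{The Euclidean case}

For $s>0$ let $q_s(\z)=(4\pi s)^{-d/2}e^{-\z^2/4s}$, and for
$\phi\in L^2(\R^d)$ and $\z\in\C^d$ let
\begin{equation}\label{hs}
h_s\phi(\z)=\int_{\R^d}\phi(\bu)q_s(\z-\bu)\,d\bu
=\frac1{(2\pi)^d}\int_{\R^d}e^{-i\omega\cdot\z-s\omega^2}
\hat\phi(\omega)\,d\omega .
\end{equation}
Denote by $\CB_s(\C^d)$ the space of entire functions in
$L^2(\C^d,q_{s/2}(\y)\,d\z)$. The following is the classical theorem of Segal
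and Bargmann \cite{B}, with the familiar proof of Paley--Wiener type.

\begin{lem}\label{lem:euclid}
The map $h_s:L^2(\R^d)\to\CB_s(\C^d)$ is unitary.
\end{lem}

\begin{proof}
Write $\hat G(\omega,\y)$ for the Fourier transform of $G(\x+i\y)$ in $\x$.
Since $\int e^{2\omega\cdot\y}q_{s/2}(\y)\,d\y=e^{2s\omega^2}$, the theorems
of Plancherel and Tonelli show that
\begin{equation}\label{pl}
\hat G(\omega,\y)=e^{\omega\cdot\y-s\omega^2}g(\omega)
\quad\Longrightarrow\quad
\int_{\C^d}|G|^2q_{s/2}(\y)\,d\z=\frac1{(2\pi)^{d}}\int_{\R^d}|g|^2 .
\end{equation}
By \eqref{hs} this applies to $G=h_s\phi$ with $g=\hat\phi$. So $h_s$ is
isometric.

Now let $G\in\CB_s(\C^d)$. Then $G$, and with it $\hat G$, is square
integrable over $\{|\y|<R\}$ for each $R$. The Cauchy--Riemann equations
$\nabla_\y G=i\nabla_\x G$ become $\nabla_\y\hat G=\omega\hat G$ in the sense
of distributions. Thus $e^{-\omega\cdot\y}\hat G$ does not depend on $\y$, and
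\eqref{pl} applies with some measurable $g$. It shows that $g\in L^2(\R^d)$.
Hence $G=h_s\phi$, where $\hat\phi=g$.
\end{proof}

\subsection{The change of variables}

For $\lambda\neq0$ put
\begin{equation}\label{Wl}
W_t^\lambda(\z)=\Bigl(\frac{\lambda}{\pi\sinh2t\lambda}\Bigr)^n
e^{\lambda\,\x\cdot J\y-\lambda(\coth2t\lambda)\y^2}
=4^ne^{\lambda\,\x\cdot J\y}\,p_{2t}^\lambda(2\y).
\end{equation}
The {\it twisted Bergman space} $\CB_t^\lambda(\C^{2n})$ consists of the
entire functions in $L^2(\C^{2n},W_t^\lambda\,d\z)$. We now recover
\cite[Theorem 4.6]{KTX}.

\begin{thm}\label{thm:twisted}
For real $\lambda\ne0$ the map
$H_t^\lambda:L^2(\R^{2n})\to\CB_t^\lambda(\C^{2n})$ is unitary.
\end{thm}

\begin{proof}
Put $c=\cosh t\lambda$, $\tau=\tanh t\lambda$, $s=\tau/\lambda>0$ and
$M=I+i\tau J$. Then $p_t^\lambda=c^{-n}q_s$ and $(M\z)^2=(1-\tau^2)\z^2$, so
that
$$
-\frac{(\z-\bu)^2}{4s}+\frac{i\lambda}2\,\bu\cdot J\z
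=-\frac{(M\z-\bu)^2}{4s}-\frac{\tau^2\z^2}{4s}.
$$
This proves \eqref{key}. In other words $H_t^\lambda=T\circ h_s$, where
$$
TG(\z)=c^{-n}e^{-\tau^2\z^2/4s}\,G(M\z).
$$
The eigenvalues of $J$ are $\pm i$, each $n$ times, whence
$\det M=(1-\tau^2)^n=c^{-2n}\neq0$. Therefore $T$ is a bijection of
$\CO(\C^{2n})$. The map $M$ has real Jacobian $c^{-4n}$, and
$\operatorname{Im}M\z=\y+\tau J\x$. For every entire $G$ we thus have
$$
\int_{\C^{2n}}|G|^2q_{s/2}(\y)\,d\z
=\int_{\C^{2n}}\frac{|TG(\z)|^2}{(2\pi sc^2)^{n}}
\exp\Bigl(\frac{\tau^2(\x^2-\y^2)-(\y+\tau J\x)^2}{2s}\Bigr)d\z .
$$
The numerator in the exponent equals $2\tau\,\x\cdot J\y-(1+\tau^2)\y^2$.
Moreover
$$
\frac\tau s=\lambda,\qquad \frac{1+\tau^2}{2s}=\lambda\coth2t\lambda,\qquad
2sc^2=\frac{\sinh2t\lambda}\lambda .
$$
So the right side is $\int|TG|^2W_t^\lambda$. Hence $T$ maps $\CB_s(\C^{2n})$
unitarily onto $\CB_t^\lambda(\C^{2n})$, and Lemma \ref{lem:euclid} finishes
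the proof.
\end{proof}

\section{The image of $\CH_t$ in terms of central frequencies}

Put $w_\lambda(\z)=e^{2t\lambda^2}W_t^\lambda(\z)$. For real $\lambda\ne0$ and
$\z$ in a bounded set $D$ we have
$\log w_\lambda(\z)=2t\lambda^2+O(1+|\lambda|)$, and so
\begin{equation}\label{below}
\inf\{w_\lambda(\z):\z\in D,\ \lambda\in\R\setminus\{0\}\}>0 .
\end{equation}
Let $\CE_t$ be the space of all $F\in\CO(\HH_\C)$ such that
$F(\z,\cdot)\in L^2(\R)$ for each $\z$ and
$$
\|F\|_t^2:=\frac1{2\pi}\int_{\C^{2n}}\int_\R|F^\lambda(\z)|^2w_\lambda(\z)
\,d\lambda\,d\z<\infty .
$$
The next statement is an intrinsic form of the direct integral in
\cite[Section 5]{KTX}.

\begin{prop}\label{prop:image}
The map $\CH_t:L^2(\HH)\to\CE_t$ is unitary.
\end{prop}

\begin{proof}
By \eqref{fibre} and Theorem \ref{thm:twisted},
$\|\CH_tf\|_t^2=\frac1{2\pi}\int\|f^\lambda\|^2d\lambda=\|f\|^2$.

Let $F\in\CE_t$, and let $D\subset\C^{2n}$ be an open ball. By \eqref{below},
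$F\in L^2(D\times\R)$. The orthogonal projection of $L^2(D)$ onto its closed
subspace of holomorphic functions, acting in $\z$, fixes $F$ and commutes with
the Fourier transform in $\xi$. So it fixes $F^\lambda$ for almost all
$\lambda$. We exhaust $\C^{2n}$ by a sequence of balls and conclude that, for
almost all $\lambda$, the function $F^\lambda$ agrees almost everywhere with
an element of $\CB_t^\lambda(\C^{2n})$. Theorem \ref{thm:twisted} then gives
$\phi_\lambda\in L^2(\R^{2n})$ with
$H_t^\lambda\phi_\lambda=e^{t\lambda^2}F^\lambda$. For each
$\psi\in L^2(\R^{2n})$,
$$
\la\phi_\lambda,\psi\ra=e^{t\lambda^2}\int_{\C^{2n}}F^\lambda\,
\overline{H_t^\lambda\psi}\;W_t^\lambda
$$
is measurable in $\lambda$, and
$\int\|\phi_\lambda\|^2d\lambda=2\pi\|F\|_t^2<\infty$. Hence
$\phi_\lambda=f^\lambda$ for some $f\in L^2(\HH)$. By \eqref{fibre}, the
entire functions $F$ and $\CH_tf$ agree almost everywhere on
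$\C^{2n}\times\R$, so they are equal.
\end{proof}

As in \cite{KTX}, define $\CB_t^\pm(\HH_\C)=\CH_t(L^2_\pm(\HH))$. These are
closed subspaces with orthogonal sum $\im\CH_t$. By Proposition
\ref{prop:image}, \eqref{fibre} and the injectivity of $H_t^\lambda$,
\begin{equation}\label{Bpm}
\CB_t^\pm(\HH_\C)=\{F\in\CE_t:\ F^\lambda(\z)=0
\text{ for almost all }(\z,\lambda)\in\C^{2n}\times\R^\mp\}.
\end{equation}

\section{The two summands as weighted Bergman spaces}

\subsection{Impossibility of a positive weight}\label{sec:pos}

In \cite[Theorem 6.2]{KTX}, a uniqueness theorem for $W_t^\lambda$ is used to
show that $\im\CH_t$ has no left invariant non-negative weight. The following
argument needs neither uniqueness nor invariance, and applies to each summand.

\begin{thm}
There is no positive Borel measure $\nu$ on $\HH_\C$ such that
$\int|F|^2d\nu=\|F\|_t^2$ for all $F\in\CB_t^+(\HH_\C)$. The same holds for
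$\CB_t^-(\HH_\C)$, and a fortiori for $\im\CH_t$.
\end{thm}

\begin{proof}
On the open set
$\Omega=\{(\lambda,b):\lambda>0,\
\lambda\tanh t\lambda<b<\lambda\coth t\lambda\}$, integration first in $\x$
and then in $\y$ gives
$$
N(\lambda,b):=\int_{\C^{2n}}|e^{-b\z^2/4}|^2w_\lambda(\z)\,d\z
=\frac{e^{2t\lambda^2}\,(4\pi\lambda/\sinh2t\lambda)^n}
{(b-\lambda\tanh t\lambda)^n(\lambda\coth t\lambda-b)^n}.
$$
The points $P_0=(\frac1{2t},\frac1t)$ and $P_1=(r,r)$, $r>0$, lie in $\Omega$.
Their midpoint has $b-\lambda=\frac1{4t}$, so it lies outside $\Omega$ if $r$
is large. Fix such an $r$. The segment $[P_0,P_1]$ then meets
$\partial\Omega$, and $N$ is unbounded on $[P_0,P_1]\cap\Omega$.

For $P=(\lambda,b)\in\Omega$ and $\eps>0$ put
$$
F_P(\z,\zeta)=e^{-i\lambda\zeta-b\z^2/4}\,
\frac{\sin\eps\zeta}{\sqrt{\pi\eps}\,\zeta}.
$$
The last factor has Fourier transform
$\sqrt{\pi/\eps}\,\mathbf 1_{[-\eps,\eps]}$. For small $\eps$ we therefore
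have $F_P\in\CB_t^+(\HH_\C)$ by \eqref{Bpm}, and
$\|F_P\|_t^2=\frac1{2\eps}\int_{-\eps}^\eps N(\lambda+\sigma,b)\,d\sigma$.
The exponent in $F_P$ is linear in $P$, so
$|F_P|^2\le|F_{P_0}|^2+|F_{P_1}|^2$ for $P\in[P_0,P_1]\cap\Omega$. If $\nu$
existed, we could integrate this inequality and let $\eps\to0$ to get
$N(P)\le N(P_0)+N(P_1)$, a contradiction. For $\CB_t^-(\HH_\C)$ use the
functions $F_P(\z,-\zeta)$, which have the same norms.
\end{proof}

\subsection{The signed weights}

Formula \eqref{Wl} defines $w_\mu(\z)=e^{2t\mu^2}W_t^\mu(\z)$ as a holomorphic
function of $\mu=\lambda+i\sigma$ for $\lambda\ne0$. Following
\cite[Subsection 6.2]{KTX}, we invert the Laplace transform in each half
plane:
\begin{equation}\label{Wpm}
W_t^\pm(\z,\xi+i\eta)=\frac1\pi\int_\R e^{-2(\lambda+i\sigma)\eta}\,
w_{\lambda+i\sigma}(\z)\,d\sigma\qquad(\lambda\in\R^\pm).
\end{equation}

\begin{lem}\label{lem:weight}
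The function $W_t^\pm$ does not depend on $\xi$ or on the choice of
$\lambda\in\R^\pm$. It is continuous, real and left $\HH$-invariant. Moreover:
\begin{enumerate}
\item[(i)] $\int_\R e^{2\lambda\eta}|W_t^\pm(\z,i\eta)|\,d\eta$ is bounded for
$(\z,\lambda)$ in compact subsets of $\C^{2n}\times\R^\pm$;
\item[(ii)] $\int_\R e^{2\mu\eta}\,W_t^\pm(\z,i\eta)\,d\eta=w_\mu(\z)$
whenever $\operatorname{Re}\mu\in\R^\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|\sinh2t\mu|\ge|\sinh2t\lambda|$ and
$|\cosh2t\mu|\le\cosh2t\lambda$. Hence
$|w_{\lambda+i\sigma}(\z)|\le Ce^{-t\sigma^2}$ for $(\z,\lambda)$ in a compact
subset of $\C^{2n}\times\R^\pm$. So \eqref{Wpm} defines a continuous function,
which is independent of $\lambda$ by Cauchy's theorem. It is real because
$w_{\bar\mu}=\overline{w_\mu}$. It depends only on $\y$ and
$2\eta-\x\cdot J\y$, and these are left $\HH$-invariant.

Let $\lambda$ range over a compact subset of $(\lambda_1,\lambda_2)$, where
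$\lambda_1,\lambda_2\in\R^\pm$. By \eqref{Wpm},
$|W_t^\pm(\z,i\eta)|\le Ce^{-2\lambda_j\eta}$ for $j=1,2$, locally uniformly
in $\z$. Taking $j=1$ for $\eta<0$ and $j=2$ for $\eta>0$ gives (i). Now (ii)
is Fourier inversion in \eqref{Wpm}.
\end{proof}

\subsection{The main theorem}

Let $B_R\subset\C^n$ be the open ball of radius $R$ about $0$, and put
$D_R=B_R\times B_R$ and $K_R=D_R\times\C$. The space $\CV_t^\pm(\HH_\C)$ of
\cite{KTX} consists of the $F\in\CO(\HH_\C)$ for which
\begin{enumerate}
\item[(V1)] $\int_{K_R}|F|^2|W_t^\pm|<\infty$ for every $R>0$;
\item[(V2)] $\int_{K_R}|F|^2W_t^\pm$ has a finite limit as $R\to\infty$;
\item[(V3)] $F(\z,\cdot)\in h_t(L^2_\pm(\R))$ for every $\z\in\C^{2n}$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 6.5]{KTX}}]\label{thm:main}
The set $\CV_t^\pm(\HH_\C)$ is a dense linear subspace of
$\CB_t^\pm(\HH_\C)$. On it, the limit \eqref{bracket} exists and equals the
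inner product of $\im\CH_t$. Thus $\la\cdot,\cdot\ra_\pm$ is positive
definite, and $\im\CH_t$ is the orthogonal sum of the Hilbert completions
$\CB_t^\pm(\HH_\C)$ of the two spaces
$(\CV_t^\pm(\HH_\C),\la\cdot,\cdot\ra_\pm)$.
\end{thm}

\begin{proof}
Let $F$ be entire and satisfy (V3). By \eqref{hs} with $d=1$, the function
$\xi\mapsto F(\z,\xi+i\eta)$ is in $L^2(\R)$, and its Fourier transform
$e^{\lambda\eta}F^\lambda(\z)$ vanishes off $\R^\pm$. The theorems of
Plancherel and Tonelli give
\begin{equation}\label{abs}
\int_{K_R}|F|^2|W_t^\pm|=\frac1{2\pi}\int_{D_R}\int_{\R^\pm}|F^\lambda(\z)|^2
\int_\R e^{2\lambda\eta}|W_t^\pm(\z,i\eta)|\,d\eta\,d\lambda\,d\z .
\end{equation}
If (V1) holds too, Fubini's theorem allows the same computation with $W_t^\pm$
in place of $|W_t^\pm|$. Then Lemma \ref{lem:weight}(ii) and monotone
convergence yield
\begin{equation}\label{signed}
\int_{K_R}|F|^2W_t^\pm=\frac1{2\pi}\int_{D_R}\int_{\R^\pm}|F^\lambda(\z)|^2
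w_\lambda(\z)\,d\lambda\,d\z\ \nearrow\ \|F\|_t^2\qquad(R\to\infty).
\end{equation}
So, in the presence of (V1) and (V3), condition (V2) says that
$\|F\|_t<\infty$. By \eqref{Bpm} this means that $F\in\CB_t^\pm(\HH_\C)$.
Hence $\CV_t^\pm(\HH_\C)$ is the linear subspace of $\CB_t^\pm(\HH_\C)$ cut
out by (V1) and (V3). Polarizing \eqref{signed} identifies \eqref{bracket}
with the inner product.

It remains to prove density. The functions $f\in L^2_\pm(\HH)$ for which
$f^\lambda$ vanishes off some compact set $\Lambda\subset\R^\pm$ are dense in
$L^2_\pm(\HH)$. Take such an $f$ and let $F=\CH_tf$. For every $\z$, the
function $\lambda\mapsto e^{t\lambda^2}F^\lambda(\z)$ is square integrable and
supported in $\Lambda$, by \eqref{fibre}. This gives (V3). On
$D_R\times\Lambda$ the innermost integral in \eqref{abs} is at most a constant
times $w_\lambda(\z)$, by Lemma \ref{lem:weight}(i) and \eqref{below}. Since
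$\|F\|_t<\infty$, this gives (V1). Thus $F\in\CV_t^\pm(\HH_\C)$.
\end{proof}

\section{Appendix: Sign changes of the weights}

The oscillation of $W_t^\pm$ is forced by the singularities of $w_\mu$ on the
imaginary axis. The idea goes back to Landau's theorem on Laplace transforms
of functions of constant sign.

\begin{prop}\label{prop:osc}
For every $\z\in\C^{2n}$, the function $\eta\mapsto W_t^\pm(\z,i\eta)$ changes
sign infinitely often as $\eta\to\mp\infty$.
\end{prop}

\begin{proof}
From $w_{-\mu}(\z)=w_\mu(\bar\z)$ we get
$W_t^-(\z,i\eta)=W_t^+(\bar\z,-i\eta)$, so we need only consider $W_t^+$.
Suppose that $W_t^+(\z,i\eta)$ does not change sign on $(-\infty,\eta_0)$.
By \eqref{Wpm}, $|W_t^+(\z,i\eta)|\le Ce^{-4\eta}$. So there is a constant $A$
with $\int_{\eta_0}^\infty e^{2\lambda\eta}|W_t^+(\z,i\eta)|\,d\eta\le A$ for
$0<\lambda\le1$. For these $\lambda$ and $\mu=\lambda+i\pi/(2t)$, Lemma
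\ref{lem:weight}(ii) gives
$$
|w_\mu(\z)|\le\Bigl|\int_{-\infty}^{\eta_0}e^{2\lambda\eta}
W_t^+(\z,i\eta)\,d\eta\Bigr|+A\le w_\lambda(\z)+2A .
$$
On the other hand $\sinh2t\mu=-\sinh2t\lambda$ and
$\coth2t\mu=\coth2t\lambda$, so that
$$
|w_\mu(\z)|=e^{-\pi^2/(2t)}\,(|\mu|/\lambda)^n\,w_\lambda(\z).
$$
As $\lambda\to0^+$, the number $w_\lambda(\z)$ has a finite positive limit,
while $|\mu|/\lambda\to\infty$. This is a contradiction.
\end{proof}

\begin{rem}
The case $\z=0$ corrects the assertion in \cite[Proposition 7.2]{KTX} that
$W_t^+(0,i\eta)\geq0$ for all $\eta$. That assertion plays no part in the main
theorem there. For $n=1$ the sign changes can also be seen directly. Expanding
$1/\sinh2t\mu$ in \eqref{Wpm} as a geometric series shows that
$W_t^+(0,i\eta)$ is a positive multiple of $\sum_{k\ge0}a_ke^{-a_k^2/2t}$,
where $a_k=\eta+(2k+1)t$. As $\eta\to-\infty$ this differs by $o(1)$ from the
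sum over all $k\in\Z$, which is a non-zero odd periodic function of $\eta$.
\end{rem}

\end{document}
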